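\documentclass{amsbook}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{ThI}{Theorem I}
\newtheorem*{ThII}{Theorem II (2023)}
\newtheorem*{ThIII}{Theorem III (1955)}
\newtheorem*{MI}{Main Theorem I}
\newtheorem*{MII}{Main Theorem II}
\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}
\newcommand{\C}{\mathbb C}
\newcommand{\Cs}{\mathbb C_\infty}
\newcommand{\db}{\bar\partial}
\newcommand{\CT}{\mathcal C}
\newcommand{\hull}{\operatorname{hull}}
\newcommand{\spt}{\operatorname{spt}}

\begin{document}
\title{Generators for algebras of analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\chapter*{Abstract}

For a compact subset $K$ of a Riemann surface and an open set $U\subset K$, let $A(K,U)$ be the algebra of continuous functions on $K$ that are analytic on $U$. When $K\subset\C$, this algebra is known to have two generators, one of which is $z$. On a closed surface there is no nonconstant analytic function to take the place of $z$. We settle the problem of finite generation in general, together with its weak$^*$ counterpart on the sphere. We prove:

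(1) Every algebra $A(K,U)$ is generated by three functions. If $K$ is a closed surface and $A(K,U)\ne\C$, then two functions never suffice.

(2) For every open subset $\Omega$ of the sphere, $H^\infty(\Omega)$ is weak$^*$ generated by three functions. If $\Omega$ is bounded, there is $\varphi\in H^\infty(\Omega)$ such that the functions $p+q\varphi$, with $p$ and $q$ polynomials, are weak$^*$ dense.

It follows that every closed orientable surface is homeomorphic to the polynomial hull of an arc in $\C^3$.

\medskip
2020 Mathematics Subject Classification: Primary 46J15; Secondary 30E10, 30H05, 32E20, 47B20.

\chapter{Introduction}

\section{Known results}

Let $X$ be a connected Riemann surface, $K\subset X$ a compact set, and $U\subset K$ an open subset of $X$. The algebra $A(K,U)$ carries the supremum norm. For a tuple $F=(F_1,\dots,F_n)$ of bounded functions, $[F]$ denotes the uniform closure of the polynomials in $F_1,\dots,F_n$. We say that $F$ \emph{generates} an algebra $A$ if $[F]=A$. We write $\Cs=\C\cup\{\infty\}$.

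For $K\subset\C$, let $R(K)$ be the uniform closure of the rational functions with poles off $K$. The first general result on generators is due to E. Bishop and K. Hoffman. H. Rossi \cite{Ro61} extended it to several variables.

\begin{ThI}
For every compact set $K\subset\C$, the algebra $R(K)$ is generated by two functions.
\end{ThI}

J. Thomson \cite{Th93} showed that one needs only polynomials of degree one in the second generator. The algebra $A(K,U)$ may be much larger than $R(K)$, and the corresponding result for it, proved by L. Yang \cite{Y23}, depends on X. Tolsa's work on analytic capacity.

\begin{ThII}
Let $K\subset\C$ be compact and let $U\subset K$ be open. There is $\varphi\in A(K,U)$ such that the functions $p+q\varphi$, with $p$ and $q$ polynomials, are dense in $A(K,U)$.
\end{ThII}

Both theorems use $z$ as a generator, so they exclude the case $K=\Cs$. That case is the source of J. Wermer's example \cite{W55}.

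\begin{ThIII}
Let $E\subset\C$ be an arc of positive area. There are three functions in $A(\Cs,\Cs\setminus E)$ that separate the points of $\Cs$. They map $E$ onto an arc in $\C^3$ whose polynomial hull contains a topological sphere.
\end{ThIII}

R. Arens \cite{A58} proved that the maximal ideal space of Wermer's algebra is $\Cs$. The theorems above leave open whether this algebra is finitely generated, and I have found no answer in the literature. The same question arises for $A(K,U)$ on every Riemann surface.

\section{Generators of $A(K,U)$}

Our first result answers the question and gives the best possible bound.

\begin{MI}
Let $K$ be a compact subset of a connected Riemann surface $X$ and let $U\subset K$ be open. The following statements are true.

(a) $A(K,U)$ is generated by three functions.

(b) If $K=X$ and $A(K,U)\neq\C$, then $A(K,U)$ is not generated by two functions.
\end{MI}

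Nothing is assumed about the genus of $X$ or the boundaries of $K$ and $U$. One consequence is that the hull in Theorem III can be made equal to the sphere, and that the sphere can be replaced by a surface of any genus.

\begin{corollary}\label{arcs}
Let $X$ be a compact Riemann surface and let $E\subset X$ be a compact set of positive area, for instance an arc or a Cantor set. There is a continuous injection $G:X\to\C^3$, analytic off $E$, such that the polynomial hull of $G(E)$ is exactly $G(X)$.
\end{corollary}

The proof has three steps. We first deduce from Theorem II that a generic $f\in A(X,U)$ generates a dense module over a ring of meromorphic functions. Next we place the graph of $f$, together with its polynomial hull, on a smooth complex surface in $\C^3$ that fibers over $X$. Finally, we move the graph slightly off this surface. The displacement can be recovered from the new coordinates, and we choose it so that it yields the whole module.

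\section{Weak$^*$ generators of $H^\infty(\Omega)$}

For an open set $\Omega\subset\Cs$, we give $H^\infty(\Omega)$ the weak$^*$ topology of $L^\infty(\Omega)$. Theorem II does not apply to this algebra, because its continuous members need not be weak$^*$ dense. A slit disk is an example.

\begin{MII}
Let $\Omega\subset\Cs$ be a nonempty open set.

(a) There are three functions in $H^\infty(\Omega)$ whose polynomials are weak$^*$ dense in $H^\infty(\Omega)$.

(b) If $\Omega$ is a bounded subset of $\C$, there is $\varphi\in H^\infty(\Omega)$ such that the functions $p+q\varphi$, with $p$ and $q$ polynomials, are weak$^*$ dense in $H^\infty(\Omega)$.
\end{MII}

I do not know whether two functions always suffice in (a). Corollary \ref{commutant} applies the proof of (b) to commutants of subnormal operators.

\section{Historical notes}

Generators for finite bordered surfaces were studied by E. L. Stout \cite{S66}. W. Rudin \cite{Ru56} adapted Theorem III to Cantor sets. D. Sarason \cite{Sa66} described the single weak$^*$ generators of $H^\infty$ of the disk.

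Several devices below are borrowed. Packing countably many functions into one rapidly convergent series is the idea behind Theorem I. The triple $x,y,v$ of Section 2.2 is a form of Wermer's triple, and the subharmonicity argument in Lemma \ref{thin} goes back to \cite{W75}. Lemma \ref{scheme} is a version of P. Paramonov's modification \cite{P95} of Vitushkin's scheme. J. Conway and L. Yang \cite{CY19}, \cite{Y23} combined that scheme with the Cauchy transforms of Tolsa's measures, and we use it in the same way.

\chapter{Preliminaries}

\section{Cauchy transforms and polynomial hulls}

We write $dA$ for area measure. For a finite measure $\nu$ with compact support, set
\[
\CT(\nu)(z)=\int\frac{d\nu(w)}{z-w}.
\]
Let $\psi$ be a smooth function with $\psi(\infty)=0$ such that $\db\psi$ has compact support. Vitushkin's operator is defined for $f\in L^\infty(\C)$ by $T_\psi f=\psi f-\frac1\pi\CT(f\db\psi\,dA)$. It preserves continuity, and
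\begin{equation}\label{loc}
\db T_\psi f=\psi\,\db f,\qquad
\|T_\psi f\|\le C\|f\|\,\|\db\psi\|\operatorname{area}(\spt\db\psi)^{1/2}.
\end{equation}
In particular, $T_\psi\CT(\nu)=\CT(\psi\nu)$ whenever $\CT(\nu)$ is bounded.

We need Melnikov's theorem that analytic arcs are negligible (see \cite[Chapter VIII]{G69}).

\begin{theorem}\label{melnikov}
Let $\Gamma\subset\C$ be a finite union of compact analytic arcs. If $h\in C(\Cs)$ is analytic on an open set $V$, then $h$ is a uniform limit of continuous functions that are analytic on $V$ and near $\Gamma$.
\end{theorem}

For a compact set $Z\subset\C$, let $A_0(Z)$ consist of the functions $h\in C(\Cs)$ that are analytic off $Z$ and vanish at $\infty$. Write $h'(\infty)=\lim_{z\to\infty} zh(z)$ and $\mathcal Sh=zh-h'(\infty)$. Then $\mathcal S$ is a bounded operator on $A_0(Z)$.

\begin{lemma}\label{cyclic}
$A_0(Z)$ has a dense linear subspace whose nonzero elements are all cyclic for $\mathcal S$.
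\end{lemma}

\begin{proof}
Apply Theorem II to a large closed disk $K$ and $U=\operatorname{int}K\setminus Z$. The negative part of the Laurent expansion near $\partial K$ defines a bounded projection $F\mapsto F_-$ of $A(K,U)$ onto $A_0(Z)$. Since $(p+q\varphi)_-=q(\mathcal S)\varphi_-$, the vector $\varphi_-$ is cyclic.

If $h\in A_0(Z)$ is analytic near $a\in\C$, then $h=(\mathcal S-a)\frac{h-h(a)}{z-a}$. Such functions are dense by Theorem \ref{melnikov}. Hence $q(\mathcal S)$ has dense range for every polynomial $q\ne0$, and so $q(\mathcal S)\varphi_-$ is cyclic.
\end{proof}

For a continuous map $F$ from a compact space $X$ to $\C^n$, let $\hull F$ be the polynomial hull of $F(X)$. It is the maximal ideal space of $[F]$. Besides Cartan's Theorem B, we use the following standard facts (see \cite{S07}, \cite{F17}).

\begin{theorem}\label{scv}
(1) (Oka--Weil) If $g$ is holomorphic near $\hull F$, then $g\circ F\in[F]$.

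(2) The set $\hull F$ has a basis of Stein neighborhoods. Each neighborhood of it contains $\hull G$ for all $G$ close enough to $F$. Each closed analytic subset of $\C^n$ that contains $F(X)$ contains $\hull F$.

(3) (Rossi \cite{Ro60}) Let $Y$ be the polynomial hull of a compact set $Z$, and let $W\subset Y\setminus Z$ be open in $Y$. If $g$ is holomorphic near $\overline W$, then $|g|$ attains its maximum over $\overline W$ on the boundary of $W$ in $Y$.

(4) (Docquier--Grauert) Let $\Sigma$ be a closed two-dimensional complex submanifold of a Stein open subset of $\C^3$. There are a holomorphic line subbundle $\mathcal N\subset\Sigma\times\C^3$, an open set $O\supset\Sigma$, and a holomorphic map $\varrho:O\to\Sigma$ such that $\varrho(\xi+n)=\xi$ for all $(\xi,n)$ in a neighborhood of the zero section of $\mathcal N$.

(5) (Browder \cite{B61}) If $Y\subset\C^2$ is compact and polynomially convex, then $\check H^2(Y,\C)=0$.
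\end{theorem}

\section{Example: The sphere}

On the sphere, the passage from a module to three generators can be carried out by hand. The computation shows the mechanism of Chapter 4, and we use it again in Chapter 5. Let
\[
Q=\{(x,y,v)\in\C^3:\ xv=y(y-1)\},\qquad
\Theta(x,y,v,k)=(1+k)\,(x,\,2y-1,\,v).
\]
If $(x,y,v)\in Q$ and $\xi=\Theta(x,y,v,k)$, then $\xi_2^2-4\xi_1\xi_3=(1+k)^2$. Thus $\Theta$ maps $Q\times\{|k|<\frac13\}$ biholomorphically onto an open subset of $\C^3$.

Now let $x,y,v,k$ be bounded functions with $xv=y(y-1)$ and $\|k\|<\frac13$. The binomial series expresses $(1+k)^{\pm1}$ in terms of $(1+k)^2$. Therefore
\begin{equation}\label{fourthree}
[\Theta(x,y,v,k)]=[x,y,v,k].
\end{equation}

\begin{proposition}\label{sphere}
Let $\Omega\subset\Cs$ be an open set containing $\infty$, and let $f\in H^\infty(\Omega)$ satisfy $f(\infty)=0$ and $f'(\infty)=1$. There is a triple $G$ in $H^\infty(\Omega)$ such that $[G]$ contains $e_m:=\mathcal S^mf$ for all $m\ge0$.
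\end{proposition}

\begin{proof}
We have $e_m=ze_{m-1}-c_m$ for constants $c_m$, with $c_1=1$. Set
\[
x=f,\qquad y=zf=e_1+1,\qquad v=z(y-1)=e_2+c_2,
\]
so that $xv=y(y-1)$. Let $R=\C[x,y,v]$. A bar will denote the class of a function in the $R$-module $H^\infty(\Omega)/R$.

The function $e_m$ equals $z^mx$ plus a polynomial in $z$ of degree less than $m$. Hence $(y-1)^m\bar e_m=0$. We also have $y\bar e_{m-1}=x\bar e_m$. Fix $d\ge3$ and put $r=x\sum_{j<d}(1-y)^j\in R$. Then $\bar e_{m-1}=r\bar e_m$ for $1\le m\le d$, and $r^{d-2}\bar e_d=\bar e_2=0$. If $k_d=\sum_{m=3}^dt_me_m$ with $t_d\neq0$, then
\[
\bar k_d=(t_d+t_{d-1}r+\dots+t_3r^{d-3})\,\bar e_d .
\]
The factor in parentheses is invertible modulo $r^{d-2}$. So there are $\alpha_{m,d},\beta_{m,d}\in R$ with $e_m=\alpha_{m,d}+\beta_{m,d}k_d$ for $m\le d$.

Choose $t_3,t_4,\ldots>0$ successively so that
\[
t_n\|e_n\|\le2^{-n},\qquad t_n\|\beta_{m,d}\,e_n\|\le2^{-n}\quad(m\le d<n).
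\]
Then $k=\sum t_ne_n$ satisfies $\|k\|\le\frac14$ and $\|e_m-\alpha_{m,d}-\beta_{m,d}k\|\le2^{-d}$. By \eqref{fourthree}, we may take $G=\Theta(x,y,v,k)$.
\end{proof}

\chapter{Modules on a compact Riemann surface}

In this chapter $X$ is compact, $U\subset X$ is a nonempty open set, $E=X\setminus U$, and $A=A(X,U)$. For a finite nonempty set $P\subset U$, let $\mathcal R_P$ be the ring of meromorphic functions on $X$ with poles in $P$. Let $A_L$ be the space of functions in $A$ that vanish to order at least $L$ at each point of $P$. For $f\in A$, define
\[
M_f=\{uf-u':\ u,u'\in\mathcal R_P\text{ and }uf-u'\text{ is bounded near }P\}\subset A .
\]
Here the prime does not denote a derivative. Our aim is the following theorem.

\begin{theorem}\label{module}
Suppose that $A\neq\C$. For $f_0\in A$ and $L\ge1$, the functions $f\in f_0+A_L$ for which $M_f$ is dense in $A$ form a dense subset of $f_0+A_L$.
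\end{theorem}

\section{The $\db$-equation and interpolation}

For an effective divisor $D$, let $\Omega^1(D)$ be the space of meromorphic differentials with poles bounded by $D$. We use Serre duality (see \cite{Fo81}) in the following form. Let $\alpha$ be a continuous $(0,1)$-form that vanishes near $D$ and satisfies $\int\alpha\wedge\omega=0$ for all $\omega\in\Omega^1(D)$. Then $\db g=\alpha$ has a continuous solution that vanishes on $D$ and satisfies $\|g\|\le C\|\alpha\|$.

A \emph{disk} is a set $\Delta=\{|\zeta|\le1\}$, where $\zeta$ is a coordinate defined near $\Delta$. Put $A_\Delta=A_0(\zeta(E\cap\Delta))$, and regard its members as functions near $\Delta$. We call $\Delta$ \emph{active} if $A_\Delta\ne0$. Let $\theta$ be a smooth function that equals $1$ near $\Delta$ and is supported in a slightly larger disk. For a differential $\omega$ that is holomorphic on this larger disk, set
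\[
\langle h,\omega\rangle=\int h\,\db\theta\wedge\omega .
\]
Up to sign, this is the integral of $h\omega$ over a circle just outside $\Delta$.

Suppose that $D$ misses $\Delta$ and that $h\in A_\Delta$ is orthogonal to $\Omega^1(D)$. Solve $\db g=h\db\theta$ as above and put $\Lambda_Dh=\theta h-g$. Then $\Lambda_Dh$ belongs to $A$, vanishes on $D$, and is analytic off $\Delta$. Moreover, $\Lambda_Dh-h$ is analytic near $\Delta$, and $\|\Lambda_Dh\|\le C\|h\|$.

\begin{lemma}\label{active}
(1) If $A\ne\C$, there are infinitely many points $p\in E$ such that every disk centered at $p$ is active.

For an active disk $\Delta$, the following hold.

(2) Let $W$ be a finite-dimensional space of differentials holomorphic near $\Delta$. Every linear functional on $W$ has the form $\langle h,\cdot\rangle$ with $h\in A_\Delta$.

(3) For every continuous $(0,1)$-form $\alpha$ there is $b\in C(X)$ such that $\db b=\alpha$ off $E\cap\Delta$ and $\|b\|\le C\|\alpha\|$.

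(4) Any finite set of jets at points outside $\Delta$ is realized by a function in $A$ that is analytic off $\Delta$.
\end{lemma}

\begin{proof}
(1) Let $f\in A$ be nonconstant. The support of $\db f$ is nonempty and has no isolated points. For a disk centered at a point of this support, some $T_\psi f$ is a nonzero member of $A_\Delta$.

(2) Applying a suitable $T_\psi$ to a nonzero member of $A_\Delta$, we obtain $h\in A_\Delta$ with $h'(\infty)\ne0$. Suppose that a nonzero $\omega\in W$ is orthogonal to $A_\Delta$. For each polynomial $q$ and each $j\ge1$, the function $qh^j$ differs from a member of $A_\Delta$ by a polynomial. Hence every $h^j\omega$ extends holomorphically from a circle around $\Delta$ to its inside. The resulting meromorphic extension of $h$ can have no pole, since $j$ is arbitrary. By Liouville's theorem $h$ vanishes near $\infty$, a contradiction.

(3) By (2), there is $h\in A_\Delta$ with $\|h\|\le C\|\alpha\|$ such that $\alpha-h\db\theta$ is orthogonal to $\Omega^1(0)$. Solve $\db g=\alpha-h\db\theta$ and take $b=g+\theta h$.

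(4) By the Riemann--Roch theorem, the jets are realized by a meromorphic function $m$ with no pole other than the center of $\Delta$. Take a divisor $D$ with large multiplicities at the given points. By (2), there is $h\in A_\Delta$ such that $h-m$ is orthogonal to $\Omega^1(D)$. Solve $\db g=(h-m)\db\theta$ with $g$ vanishing on $D$. The required function is $(1-\theta)m+\theta h-g$.
\end{proof}

The usual Koszul argument now gives Arens's theorem in this setting.

\begin{corollary}\label{spectrum}
If $A\neq\C$, then the maximal ideal space of $A$ is $X$.
\end{corollary}

\begin{proof}
By Lemma \ref{active} (1) and (4), $A$ separates points. It remains to show that functions $g_1,\dots,g_n\in A$ without a common zero generate the unit ideal. Take a smooth partition of unity with $\spt\chi_i\subset\{g_i\ne0\}$. By Lemma \ref{active} (3), there are $b_{ij}=-b_{ji}\in C(X)$ such that
\[
\db b_{ij}=\frac{\chi_i\db\chi_j-\chi_j\db\chi_i}{g_ig_j}\quad\text{on }U .
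\]
The functions $h_j=\chi_j/g_j-\sum_ib_{ij}g_i$ belong to $A$, and $\sum g_jh_j=1$.
\end{proof}

\section{Density of $M_f$}

\begin{proof}[Proof of Theorem \ref{module}]
Fix an active disk $\Delta_0$ that misses $P$. Choose a finite union $\Gamma$ of analytic arcs that contains $P$, misses $\Delta_0$, and cuts $X$ into a single simply connected domain. Then $X\setminus\Gamma$ is conformally equivalent to the open unit disk. Let $A^\Gamma$ consist of the functions in $A$ that are analytic near $\Gamma$.

\emph{Step I: $A^\Gamma$ is dense in $A$.} Let $f\in A$ and $\epsilon>0$. Fix a finite smooth partition of unity $\{\chi_i\}$ subordinate to charts. By Theorem \ref{melnikov}, near $\spt\chi_i$ there is a continuous function $f_i$, analytic on $U$ and near $\Gamma$, with $|f_i-f|<\epsilon$. Apply Lemma \ref{active} (3) to $\Delta_0$ and $\alpha=\sum(f_i-f)\db\chi_i$. The function $\sum\chi_if_i-b$ belongs to $A^\Gamma$ and is within $C\epsilon$ of $f$. Correcting its jets at $P$ by Lemma \ref{active} (4), we see also that $A^\Gamma\cap(f_0+A_L)$ is dense in $f_0+A_L$.

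Fix $g\in A^\Gamma$ and $\epsilon>0$. Since $A$ is separable, Baire's theorem reduces our task to showing that
\[
\mathcal G=\{f\in f_0+A_L:\ \operatorname{dist}(g,M_f)<\epsilon\}
\]
has dense interior in $f_0+A_L$.

\emph{Step II: $\mathcal G$ is dense.} Let $f_1\in A^\Gamma\cap(f_0+A_L)$. Choose a disk $\Delta$ with $\Delta_0\subset\Delta\subset X\setminus\Gamma$, off which $f_1$ and $g$ are analytic. This disk is active. As in Lemma \ref{cyclic}, let $F_-\in A_\Delta$ be the negative part of the Laurent expansion of a function $F$ just outside $\Delta$.

A dense linear subspace of a Banach space meets every closed affine subspace of finite codimension in a dense subset of it. So Lemma \ref{cyclic} gives a cyclic vector $h\in A_\Delta$, as close to $(f_1)_-$ as we like, such that $h-(f_1)_-$ is orthogonal to $\Omega^1(LP)$. The function
\[
f=f_1+\Lambda_{LP}\big(h-(f_1)_-\big)
\]
lies in $f_0+A_L$, is close to $f_1$, and satisfies $f_-=h$.

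By Runge's theorem on $X\setminus P$, polynomials in $\zeta$ can be approximated uniformly near $\Delta$ by members of $\mathcal R_P$. Since $h$ is cyclic, the subspace $\{(uf)_-:u\in\mathcal R_P\}$ is dense in $A_\Delta$. By Stokes's theorem, $g_-$ is orthogonal to $\Omega^1(0)$. We can therefore choose $u\in\mathcal R_P$ so that $(uf)_-$ is orthogonal to $\Omega^1(0)$ and
\[
e=g+\Lambda_0\big((uf)_--g_-\big)
\]
satisfies $\|e-g\|<\epsilon$. The function $u'=uf-e$ is analytic near $\Delta$, so it belongs to $\mathcal R_P$. Hence $e\in M_f$ and $f\in\mathcal G$.

\emph{Step III: this $f$ is an interior point of $\mathcal G$.} For $\tilde f\in A$, define a linear map $\mathcal B_{\tilde f}:\mathcal R_P\to\Omega^1(0)^*$ by
\[
(\mathcal B_{\tilde f}w)(\omega)=\sum_{p\in P}\operatorname{Res}_p(w\tilde f\omega).
\]
By the Mittag-Leffler theorem for compact surfaces, $\mathcal B_{\tilde f}w=0$ if and only if some member of $\mathcal R_P$ has the same principal parts at $P$ as $w\tilde f$. The functional $\mathcal B_fw$ is a fixed nonzero multiple of $\langle(wf)_-,\cdot\rangle$. So $\mathcal B_f$ is onto, by Step II and Lemma \ref{active} (2).

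Choose a finite-dimensional subspace that contains $u$ and on which $\mathcal B_f$ is onto. If $\tilde f$ is close to $f$, this subspace contains a function $\tilde u$ close to $u$ with $\mathcal B_{\tilde f}\tilde u=0$. The principal parts of $\tilde u\tilde f$ are then those of some $\tilde u'$ that is close to $u'$ in a fixed finite-dimensional subspace of $\mathcal R_P$. The function $\tilde u\tilde f-\tilde u'\in M_{\tilde f}$ is close to $e$ away from $P$. By the maximum principle, it is close to $e$ near $P$ as well.
\end{proof}

\chapter{Three generators for $A(K,U)$}

We keep the notation of Chapter 3 and assume that $A\neq\C$. Section 4.1 constructs a surface in $\C^3$ that replaces the quadric of Section 2.2. In Section 4.2 we use its normal direction to prove Main Theorem I.

\section{A smooth surface through the hull}

\begin{theorem}\label{surface}
There exist a finite nonempty set $P\subset U$, a function $f\in A$, an integer $L\ge1$, a closed two-dimensional complex submanifold $\Sigma$ of a Stein open subset of $\C^3$, a holomorphic submersion $\pi:\Sigma\to X$, and a function $x\in\mathcal O(\Sigma)$ with the following property. On a neighborhood of $f$ in $f+A_L$ there is a continuous map $\tilde f\mapsto\Phi_{\tilde f}\in A^3$ such that
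\[
\Phi_{\tilde f}(X)\subset\Sigma,\qquad \pi\circ\Phi_{\tilde f}=\mathrm{id}_X,\qquad x\circ\Phi_{\tilde f}=\tilde f,
\]
and $\hull\Phi_f\subset\Sigma$.
\end{theorem}

We begin by fixing the data. Take a nonconstant meromorphic function whose only pole lies in $U$, and compose it with a M\"obius map that sends a large regular value to $\infty$. This gives a meromorphic function $z$ whose poles are simple and form a set $P\subset U$. After adding a constant, we may assume that $0$ is a regular value. Put $s=1/z$.

By the Riemann--Roch theorem, there is a meromorphic function $t$ with poles only in $z^{-1}(0)$ such that $t$ is injective on $P$ and $dt\ne0$ at the critical points of $z$. Let $T\subset\C$ consist of $0$, the critical values of $z$, and the values $\tau\ne0$ for which $t$ is not injective on $z^{-1}(\tau)$. Since $t$ separates the fiber over $\infty$, the set $T$ is finite.

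By Lemma \ref{active} (1), there is an active disk $\Delta$ such that $z(\Delta)$ misses $T\cup\{\infty\}$. By Lemma \ref{active} (4), there is $f\in A$, analytic off $\Delta$, such that

(i) $f$ is injective on $z^{-1}(T)$;

(ii) $f=s+t(p)s^2+O(s^3)$ near each $p\in P$.

The functions $x=f$, $y=zf$, and $v=z(y-1)$ belong to $A$ and map $X$ into $Q$. Also, $v=t$ on $P$.

The quadric $Q$ has the holomorphic map $z_Q=y/x=v/(y-1)$ onto $\Cs$, and $z_Q\circ(x,y,v)=z$. Where $z_Q\ne\infty$, the pair $(z_Q,x)$ is a coordinate system on $Q$. Where $z_Q\neq0$, the pair $(s,v)$ with $s=1/z_Q$ is one, and there $x=s+s^2v$.

Let $N$ be a large integer, at least the order of every pole of $t$. Since $v$ is injective on $P$, we can choose polynomials $a_1,\dots,a_{N-1}$ one after another so that
\[
a(s,v)=v+\sum_{j=1}^{N-1}a_j(v)s^j
\]
satisfies $t-a(s,v)=O(s^N)$ at every point of $P$. Then
\begin{equation}\label{defk}
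k=z^N\big(t-a(1/z,v)\big)
\end{equation}
belongs to $A$. Set $F=(x,y,v,k)$ and $Y=\hull F$. Because $F$ is analytic off $\Delta$, the set $Y$ is also the hull of $F(\Delta)$.

Let $\mathcal V$ be the set of points $(p,q,\kappa)\in X\times Q\times\C$ such that $z(p)=z_Q(q)$ and
\begin{equation}\label{defV}
\kappa=z^N\big(t(p)-a(1/z,v)\big).
\end{equation}
Here $z=z(p)$, and $v$ is the third coordinate of $q$. Near $P$ the equation is read as
\begin{equation}\label{defVP}
s^N\kappa+a(s,v)=t(p).
\end{equation}
The set $\mathcal V$ is a smooth complex surface. Over $X\setminus P$ it has the coordinates $(p,x)$. Near its points over $P$ it has the coordinates $(s,\kappa)$, because $a(0,v)=v$. In particular, the projection $\mathcal V\to X$ is a submersion.

The projection $\jmath:\mathcal V\to Q\times\C$ is proper. It is an immersion, because $dt\ne0$ and $z\ne0,\infty$ at the critical points of $z$. It is injective over $\Cs\setminus T$, where $(q,\kappa)$ determines $z(p)$ and $t(p)$. By Remmert's theorem its image is a closed analytic set, so it contains $Y$.

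Sheets of $\jmath(\mathcal V)$ may meet over $T$. The next two lemmas show that, for large $N$, we can still lift $Y$ continuously to $\mathcal V$. For $p\notin z^{-1}(T)$, let $Y_p$ be the set of points of $Y$ whose preimage in $\mathcal V$ lies over $p$.

\begin{lemma}\label{thin}
Let $\mathfrak g$ be Green's function of $X\setminus\Delta$ with pole at a point of $P$. If $p\notin\Delta\cup z^{-1}(T)$, then
\[
|x-f(p)|\le2\|f\|\,e^{-N\mathfrak g(p)}\quad\text{on }Y_p .
\]
\end{lemma}

\begin{proof}
The function $\phi(p)=\log\max_{Y_p}|x-f(p)|$ is upper semicontinuous, and $\phi\le\log2\|f\|$.

Let $B$ be a small closed disk in $X$ that misses $\Delta\cup z^{-1}(T)$ and near which $z$ is injective. The union of the sets $Y_p$ with $p\in\operatorname{int}B$ is open in $Y$ and misses $F(\Delta)$. On its closure, $p$ is a holomorphic function of $z_Q$. Apply Theorem \ref{scv} (3) to $(x-f(p))e^{-h(p)}$, with $h$ holomorphic near $B$. It shows that $\phi-\operatorname{Re}h$ attains its maximum over $B$ on $\partial B$. Hence $\phi$ is subharmonic.

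Now let $p$ tend to $P$. By \eqref{defVP}, on $Y_p$ we have
\[
a(s,v)-a(s,v(p))=s^N(k(p)-\kappa).
\]
The coordinates $v$ and $\kappa$ are bounded on $Y$, and $\partial_va\to1$ uniformly on bounded sets as $s\to0$. So $v-v(p)=O(s^N)$, and $x-f(p)=s^2(v-v(p))=O(s^N)$.

Thus $\phi+N\mathfrak g$ is bounded above and subharmonic on $X\setminus\Delta$ less a finite set. Its upper limits at $\partial\Delta$ are at most $\log2\|f\|$. The lemma follows from the maximum principle.
\end{proof}

\begin{lemma}\label{lift}
If $N$ is large enough, there is a compact set $\tilde Y\subset\mathcal V$ that contains the graph of $F$ and that $\jmath$ maps bijectively onto $Y$.
\end{lemma}

\begin{proof}
Fix $\tau\in T$, and let $p_1,\dots,p_r$ be the distinct points of $z^{-1}(\tau)$. By (i), the polynomial $R(x)=\prod_i(x-f(p_i))$ has simple zeros. For small $\eta>0$, the set $\{|R|\le\eta\}$ has $r$ components $B_i$, with $f(p_i)\in\operatorname{int}B_i$.

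Choose closed disks $D_\tau$ centered at the points $\tau\in T$, disjoint from one another and from $z(\Delta)$. Make them so small that $z^{-1}(D_\tau)$ is a disjoint union of closed topological disks $W_i\ni p_i$ with $f(W_i)\subset\operatorname{int}B_i$. We also require that $z$ be injective on $W_i$ if $\tau=0$, and that $(z,t)$ be injective on $W_i$ if $\tau\neq0$. None of these choices depends on $N$. They ensure that $\jmath$ is injective over each $W_i$.

By Lemma \ref{thin}, for large $N$ we have
\begin{equation}\label{collar}
x(Y_p)\subset B_i\quad\text{for all }p\in\partial W_i .
\end{equation}
Hence $|R(x)|\le\eta$ on the part of $Y$ over $\partial D_\tau$. By Theorem \ref{scv} (3), the same is true over $D_\tau$. So this part of $Y$ is the disjoint union of the compact sets
\[
Y^i=Y\cap\{z_Q\in D_\tau,\ x\in B_i\}.
\]

Consider the function
\[
H_i(q,\kappa)=\prod_{p\in W_i,\ z(p)=z_Q(q)}\Big(\kappa+z_Q^N\,a(1/z_Q,v)-(z^Nt)(p)\Big),
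\]
where the points $p$ are counted with multiplicity. It extends holomorphically to a neighborhood of $Y^i$. The sets $B_i$ are disjoint, so \eqref{collar} shows that every point of $Y^i$ over $\partial D_\tau$ lies in some $Y_p$ with $p\in\partial W_i$. Thus $H_i$ vanishes at these points. By Theorem \ref{scv} (3), it vanishes on all of $Y^i$. Each point of $Y^i$ therefore has exactly one preimage over $W_i$.

Let $\tilde Y$ be obtained from the compact set $\jmath^{-1}(Y)$ by deleting, for every $\tau$ and $i$, the points with $p\in W_i$ and $x\notin B_i$. By \eqref{collar}, every deleted point has $p\in\operatorname{int}W_i$. So the deleted set is relatively open, and $\tilde Y$ is compact. It contains the graph of $F$, and $\jmath:\tilde Y\to Y$ is bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surface}]
Fix $N$ as in Lemma \ref{lift}. An immersion that is injective on a compact set is an embedding near that set. So $\jmath$ embeds a relatively compact neighborhood $\mathcal W$ of $\tilde Y$.

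Choose $\epsilon>0$ with $|\epsilon\kappa|<\frac14$ on $\mathcal W$, and set $\Theta_\epsilon(q,\kappa)=\Theta(q,\epsilon\kappa)$ and $\Phi_f=\Theta_\epsilon\circ F$. By \eqref{fourthree} we have $[\Phi_f]=[F]$, and hence $\hull\Phi_f=\Theta_\epsilon(Y)$. This hull lies in the locally closed submanifold $\Theta_\epsilon\jmath(\mathcal W)$ of $\C^3$. Let $\Sigma$ be the intersection of the submanifold with a Stein neighborhood of the hull, chosen so small that $\Sigma$ is closed in it. The functions $p$ and $x$ on $\mathcal W$ define $\pi$ and $x$ on $\Sigma$.

Take $L=N+2$. For $\tilde f\in f+A_L$, define $\tilde F$ by the same formulas as $F$, keeping the polynomial $a$ in \eqref{defk}. Then $\tilde F\in A^4$, and $\tilde F$ depends continuously on $\tilde f$ by the maximum principle near $P$. The graph of $\tilde F$ lies in $\mathcal V$. If $\tilde f$ is close to $f$, the graph lies in $\mathcal W$, and $\Phi_{\tilde f}=\Theta_\epsilon\circ\tilde F$ has the required properties.
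\end{proof}

\section{Displacement in the normal direction}

\begin{proof}[Proof of Main Theorem I]
(a) If $X$ is not compact, a smoothly bounded connected neighborhood of $K$ embeds in its double. So we may assume that $X$ is compact. By Tietze's theorem, restriction maps $A=A(X,U)$ onto $A(K,U)$, and it suffices to treat $A$. If $U=\emptyset$, the coordinates of an embedding $X\subset\mathbb R^3$ generate $A=C(X)$. If $A=\C$, there is nothing to prove. In the remaining case Theorem \ref{surface} applies.

Take $\mathcal N$, $O$, and $\varrho$ from Theorem \ref{scv} (4). By Theorem \ref{module} and Theorem \ref{scv} (2), there is $\tilde f$ such that $M_{\tilde f}$ is dense in $A$ and $\Phi=\Phi_{\tilde f}$ satisfies $\hull\Phi\subset O$.

The set $\mathcal Z=\pi^{-1}(P)$ is a smooth closed curve in the Stein manifold $\Sigma$. Holomorphic line bundles on open Riemann surfaces are trivial. So, by Theorem B, the bundle $\mathcal N$ has a holomorphic section $n=(n_1,n_2,n_3):\Sigma\to\C^3$ with no zero on $\mathcal Z$. For $h\in A$, put
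\[
G=\Phi+h\cdot(n\circ\Phi)\in A^3 .
\]
There is $\delta>0$ such that $\|h\|\le\delta$ implies $\hull G\subset O$ and $\varrho\circ G=\Phi$. For such $h$, Theorem \ref{scv} (1) gives
\begin{equation}\label{contains}
g\circ\Phi\in[G]\quad(g\in\mathcal O(\Sigma)),\qquad h\cdot(n_i\circ\Phi)\in[G]\quad(i=1,2,3).
\end{equation}
We now choose $h$ so that $[G]=A$.

Let $e_l=u_l\tilde f-u_l'$, $l\ge1$, be a dense sequence of nonconstant members of $M_{\tilde f}$. For constants $t_l$ to be chosen, write
\[
h_m=\sum_{l\le m}t_le_l=w_m\tilde f-w_m',\qquad w_m=\sum_{l\le m}t_lu_l .
\]
If each $t_m$ avoids a finite set of values, no leading term cancels at any point of $P$. Then $u_l/w_m$ is holomorphic near $P$ for all $l\le m$.

On $\Sigma$ consider the meromorphic functions
\[
\hat e_l=(u_l\circ\pi)\,x-u_l'\circ\pi,\qquad \hat h_m=(w_m\circ\pi)\,x-w_m'\circ\pi .
\]
Their poles lie on $\mathcal Z$, and their compositions with $\Phi$ are $e_l$ and $h_m$. For $l\le m$,
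\[
\hat e_l-\Big(\frac{u_l}{w_m}\circ\pi\Big)\hat h_m=\Big(e_l-\frac{u_l}{w_m}h_m\Big)\circ\pi ,
\]
and the right side is holomorphic near $\mathcal Z$.

Let $\mathcal I$ be the ideal sheaf of $\mathcal Z$, and let $\nu\ge1$ bound the order of the poles of $\hat h_m$. The sheaf map $\mathcal O^3\to\mathcal O/\mathcal I^\nu$ given by $(b_i)\mapsto\sum b_in_i$ is onto. By Theorem B, there are $b_i\in\mathcal O(\Sigma)$ such that $\beta_{l,m}=\sum b_in_i$ agrees with $(u_l/w_m)\circ\pi$ modulo $\mathcal I^\nu$. Then $g_{l,m}=\hat e_l-\beta_{l,m}\hat h_m$ is holomorphic on $\Sigma$, and
\[
e_l=g_{l,m}\circ\Phi+(\beta_{l,m}\circ\Phi)\,h_m .
\]

Choose the numbers $t_j$ successively, avoiding the exceptional values, so that
\[
\|t_je_j\|\le2^{-j}\delta,\qquad \|t_je_j\cdot(\beta_{l,m}\circ\Phi)\|\le2^{-j}\quad(l\le m<j).
\]
Let $h=\sum t_je_j$. By \eqref{contains}, the function $g_{l,m}\circ\Phi+(\beta_{l,m}\circ\Phi)h$ belongs to $[G]$. It is within $2^{-m}$ of $e_l$. Letting $m\to\infty$, we get $e_l\in[G]$ for every $l$, so $[G]=A$.

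(b) The maximal ideal space of $A(X,U)$ is $X$. This is Corollary \ref{spectrum} if $U\ne\emptyset$, and it is clear if $U=\emptyset$. Two generators would map $X$ homeomorphically onto a polynomially convex subset of $\C^2$. Since $H^2(X,\C)\neq0$, this contradicts Theorem \ref{scv} (5).
\end{proof}

\begin{proof}[Proof of Corollary \ref{arcs}]
If $E=X$, embed $X$ in $\mathbb R^3$. Otherwise let $A=A(X,X\setminus E)$. A disk that meets $E$ in positive area is active, as the Cauchy transform of area measure on the intersection shows. So $A\ne\C$ by Lemma \ref{active} (4). Let $G$ be a triple that generates $A$. By Corollary \ref{spectrum}, $G$ is injective and $G(X)$ is polynomially convex. By the maximum principle, $G(X)$ lies in the hull of $G(E)$.
\end{proof}

\chapter{Weak$^*$ generators}

In this chapter $F\subset\C$ is a bounded Borel set. Let $\mathcal H(F)$ consist of the functions in $L^\infty(\C)$ that are analytic off some compact subset of $F$ and vanish at $\infty$. For a bounded set $Z$, the analytic capacity $\gamma(Z)$ is the supremum of $|f'(\infty)|$ over $f\in\mathcal H(Z)$ with $\|f\|\le1$. Main Theorem II will follow from the next result.

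\begin{theorem}\label{weak}
There is a finite positive measure $\eta$ carried by $F$ with the following properties.

(1) $\CT(\eta)$ is a norm limit of members of $\mathcal H(F)$.

(2) The weak$^*$ closure of $\{\CT(p\eta):p\text{ a polynomial}\}$ in $L^\infty(\C\setminus F)$ contains $\mathcal H(F)$.
\end{theorem}

\section{Paramonov's scheme}

If $g$ is analytic off the closed disk $\overline{B(a,\delta)}$ and $g(\infty)=0$, we write $c_n(g)$ for the coefficient of $(z-a)^{-n}$ in its Laurent series.

\begin{lemma}\label{scheme}
Let $J\subset\delta(\mathbb Z+i\mathbb Z)$ be finite and let $M\ge1$. For $a\in J$, let $f_a,h_a\in L^\infty(\C)$ be analytic off $\overline{B(a,\delta)}$, vanish at $\infty$, and have norm at most $M$. Suppose that $\gamma_a:=c_1(h_a)\ge0$ and
\[
|c_1(f_a)|\le M\gamma_a,\qquad |c_2(f_a)|\le M\delta\gamma_a,\qquad|c_2(h_a)|\le M\delta\gamma_a .
\]
Then there are constants $\lambda_a$ such that, almost everywhere,
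\[
\Big|\sum_{a\in J}(f_a-\lambda_ah_a)\Big|\le C\sqrt{\epsilon(z)},\qquad\text{where }\ \epsilon(z)=\frac{\delta}{\delta+\operatorname{dist}(z,J)} .
\]
The constant $C$ depends only on $M$.
\end{lemma}

\begin{proof}
Note that $\gamma_a\le M\delta$. Subtracting a bounded multiple of $h_a$ from $f_a$, we obtain $r_a$ with $\|r_a\|\le C$, $c_1(r_a)=0$, and $|c_2(r_a)|\le C\delta\gamma_a$.

Let $L=2+2M+4M^2$. Going up each vertical column of $J$, divide it into consecutive \emph{complete} blocks $I$ with $L\delta\le\sum_I\gamma_a\le(L+M)\delta$, followed by at most one block with a smaller sum.

In a complete block, let $I'$ and $I''$ be the shortest initial and final segments on which $\sum\gamma_a\ge\delta$. At least $4M$ points of $I$ lie between them. Set
\[
H_I=\sum_{a\in I'}\sum_{b\in I''}\frac{\gamma_ah_b-\gamma_bh_a}{|b-a|}.
\]
The coefficient of each $h_a$ in $H_I$ is at most $C$ in modulus, and $H_I'(\infty)=0$. The coefficient of $z^{-2}$ in $H_I$ has imaginary part at least
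\[
\sum_{a\in I'}\sum_{b\in I''}\gamma_a\gamma_b\Big(1-\frac{2M\delta}{|b-a|}\Big)\ge\frac{\delta^2}2 .
\]
So there is $\theta_I$ with $|\theta_I|\le C$ such that $e_I=\sum_Ir_a-\theta_IH_I$ is $O(z^{-3})$ at $\infty$. For an incomplete block, set $e_I=\sum_Ir_a$ and omit the double sums below. It remains to estimate $\sum e_I$.

Put $\omega_a=\delta/(\delta+|z-a|)$. Let $k_a=1/(z-a)$ for $|z-a|\ge2\delta$, and let $k_a=0$ otherwise. Cauchy's estimates give
\begin{equation}\label{block}
e_I=\sum_{a\in I}\beta_ak_a^2-\theta_I\sum_{a\in I'}\sum_{b\in I''}\gamma_a\gamma_b\frac{k_b-k_a}{|b-a|}+O\Big(\sum_{a\in I}\omega_a^3\Big),
\end{equation}
with $|\beta_a|\le C\delta\gamma_a$. Since $|k_b-k_a|\le C|b-a|\delta^{-2}\omega_a\omega_b$, we get $|e_I|\le C\sum_I\omega_a^2$. Thus each column contributes at most $C\epsilon(z)$.

Now suppose that the line through a column is at distance $D\ge2\delta$ from $z$. Then $k_b-k_a=\int_a^b(z-w)^{-2}dw$. So the first two sums in \eqref{block} together have the form $\int(z-w)^{-2}d\sigma_I(w)$. Here $\sigma_I$ is a measure on the segment $\ell_I$ spanned by $I$, and $\|\sigma_I\|\le C\delta^2$. For a complete block $\sigma_I(\ell_I)=0$, so the integral is at most $C\delta^2\int_{\ell_I}|z-w|^{-3}|dw|$ in modulus. For the incomplete block it is at most $C\delta^2/D^2$. Hence the column contributes at most $C\delta^2/D^2$.

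Summing over the columns, we obtain
\[
\Big|\sum e_I\Big|\le C\sum_{n\ge1}\min(\epsilon(z),n^{-2})\le C\sqrt{\epsilon(z)} .\qedhere
\]
\end{proof}

For $\delta=2^{-m}$, fix a smooth partition of unity $\{\psi_a\}$, indexed by $a\in\delta(\mathbb Z+i\mathbb Z)$, with $\psi_a\ge0$, $\spt\psi_a\subset B(a,\delta)$, and $\|\nabla\psi_a\|\le C/\delta$. Let $f\in\mathcal H(F)$ be analytic off the compact set $Z\subset F$. Put
\[
J=\{a:\ \spt\psi_a\cap Z\ne\emptyset\},\qquad f_a=T_{\psi_a}f .
\]
Then $f=\sum_Jf_a$, and $\epsilon(z)\to0$ off $Z$ as $\delta\to0$. By bounded convergence, we have the following.

\begin{corollary}\label{approx}
Suppose that for each $\delta=2^{-m}$ there are functions $h_a$ that satisfy the hypotheses of Lemma \ref{scheme} with these $f_a$, where $M$ does not depend on $\delta$. Then $f$ lies in the weak$^*$ closed span of all the $h_a$ in $L^\infty(\C\setminus F)$.
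\end{corollary}

\section{Construction of the measure}

Call a compactly supported positive measure $\sigma$ \emph{admissible} if $\sigma(B(z,r))\le r$ for all $z$ and $r$, and its truncated Cauchy operators have norm at most $1$ on $L^2(\sigma)$. We use two results from \cite{T03} and \cite[Lemma 4.7, Theorems 4.14 and 6.1]{T14}. The constant $c>0$ is absolute.

(T1) (Tolsa) Every bounded Borel set $Z$ contains the support of an admissible measure of mass at least $c\gamma(Z)$.

(T2) (Davie--\O ksendal duality) If $\sigma$ is admissible and $Z$ is compact, there is a measure $\eta$ with $0\le\eta\le\sigma|_Z$, $\|\CT(\eta)\|\le1$, and $\|\eta\|\ge c\,\sigma(Z)$.

Enumerate the disks $B(a,\delta)$ of all our partitions of unity as $B_1,B_2,\dots$. Let $\sigma_n$ be given by (T1) for $F\cap B_n$. Choose a countable dense family of horizontal lines, and another of vertical lines, all of which are null for every $\sigma_n$.

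By the Lebesgue decomposition and inner regularity, there is a compact set $Z_n\subset\spt\sigma_n$ that misses these lines, satisfies $\sigma_n(Z_n)\ge\frac13\|\sigma_n\|$, and has one of two properties: either $Z_n$ has area zero, or $\sigma_n|_{Z_n}$ has bounded density with respect to area. By (T2), there is a positive measure $\eta_n\le\sigma_n|_{Z_n}$ with
\begin{equation}\label{eff}
\|\CT(\eta_n)\|\le1,\qquad \|\eta_n\|\ge c'\gamma(F\cap B_n).
\end{equation}

\begin{lemma}\label{decode}
Let $\xi$ be a finite linear combination of the measures $\eta_n$, and let $\psi\in C_c^\infty(\C)$. Then $\CT(\psi\xi)$ is a norm limit of functions $\CT(p\xi)$ with $p$ a polynomial.
\end{lemma}

\begin{proof}
Let $Z$ be the union of the sets $Z_n$ involved, and let $Z'$ be the union of those of area zero. Take a smooth function $\chi$ with $0\le\chi\le1$ that equals $1$ near $Z'$ and whose support has small area. Put $\psi_0=\frac1\pi\CT(\chi\db\psi\,dA)$. By \eqref{loc}, $\CT(\psi_0\xi)$ has small norm. The function $\psi_1=\psi-\psi_0$ is analytic near $Z'$.

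Since $Z$ misses the chosen lines, it lies in the interior of a finite union $\Pi$ of disjoint closed rectangles, which can be taken as small as we like. Define $\psi_2$ to be $\psi_1$ on the rectangles that meet $Z'$. On each other rectangle, let $\psi_2$ be the value of $\psi_1$ at the center. If the rectangles are small, $\psi_2$ is analytic near $\Pi$. Moreover, $(\psi_1-\psi_2)\xi$ then has uniformly small density, so its Cauchy transform has small norm.

By Runge's theorem, there are polynomials $p_j\to\psi_2$ uniformly on $\Pi$. Fix a smooth function $\chi_1$ that equals $1$ near $Z$ and is supported in $\operatorname{int}\Pi$. Applying \eqref{loc} to $\chi_1(p_j-\psi_2)$, we get $\|\CT((p_j-\psi_2)\xi)\|\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
Enumerate the functions of all our partitions of unity as $\psi^1,\psi^2,\dots$. We choose numbers $0<t_n\le2^{-n}$ successively. Once $\xi_m=\sum_{n\le m}t_n\eta_n$ is defined, Lemma \ref{decode} gives polynomials $p_{i,m}$, $i\le m$, with $\|\CT((\psi^i-p_{i,m})\xi_m)\|<1/m$. We require that
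\[
t_n\|\CT((\psi^i-p_{i,m})\eta_n)\|\le2^{-n}\qquad(i\le m<n).
\]
The measure $\eta=\sum t_n\eta_n$ is finite and satisfies (1). Moreover,
\[
\|\CT((\psi^i-p_{i,m})\eta)\|\le1/m+2^{-m}.
\]
So the weak$^*$ closure $\mathcal M$ in (2) contains every $\CT(\psi^i\eta)$.

Fix $n$. Apply Corollary \ref{approx} to $f=\CT(\eta_n)$, with $h_a=\CT(\psi_a\eta)$. Here $f_a=\CT(\psi_a\eta_n)$ and $\gamma_a=\int\psi_a\,d\eta$. Since $\eta_n\le\eta/t_n$, the hypotheses hold with $M=C/t_n$. Hence $\CT(\eta_n)\in\mathcal M$.

Now let $f\in\mathcal H(F)$ be arbitrary. If $B(a,\delta)=B_n$, take $h_a=\CT(\eta_n)$. The functions
\[
f_a\quad\text{and}\quad T_{(z-a)\psi_a}f=(z-a)f_a-c_1(f_a)
\]
belong to $\mathcal H(F\cap B_n)$. By \eqref{loc}, their norms are at most $C\|f\|$ and $C\delta\|f\|$. Their derivatives at $\infty$ are $c_1(f_a)$ and $c_2(f_a)$. By \eqref{eff}, the hypotheses of Lemma \ref{scheme} hold with $M$ independent of $\delta$. Corollary \ref{approx} gives $f\in\mathcal M$.
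\end{proof}

\section{The algebra $H^\infty(\Omega)$ and commutants}

For a polynomial $q$, we have
\begin{equation}\label{shift}
\CT(q\eta)=q(\mathcal S)\,\CT(\eta)=q\,\CT(\eta)+p
\end{equation}
for some polynomial $p$.

\begin{proof}[Proof of Main Theorem II]
(a) After a M\"obius transformation, we may assume that $\infty\in\Omega$. Apply Theorem \ref{weak} to $F=\Cs\setminus\Omega$. Every $f\in H^\infty(\Omega)$ with $f(\infty)=0$ belongs to $\mathcal H(F)$ when it is extended by zero. If $\eta=0$, it follows that $H^\infty(\Omega)=\C$. Otherwise, \eqref{shift} shows that the constants and the functions $\mathcal S^m\CT(\eta)$ span a weak$^*$ dense subspace. Now apply Proposition \ref{sphere} to $\CT(\eta)/\|\eta\|$.

(b) Let $K$ be a closed disk containing $\Omega$, and let $F=K\setminus\Omega$. Extension by zero maps $H^\infty(\Omega)$ into $\mathcal H(F)$. By Theorem \ref{weak} and \eqref{shift}, we may take $\varphi=\CT(\eta)|_\Omega$.
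\end{proof}

Finally, let $\mu$ be a finite positive measure on a compact set $K\subset\C$, and let $1\le t<\infty$. Let $R^t(K,\mu)$ be the closure of $R(K)$ in $L^t(\mu)$, and let $S_\mu$ be multiplication by $z$ on it. Assume that $K$ is the spectrum of $S_\mu$ and that $R^t(K,\mu)$ has no direct $L^t$ summand.

We use Main Theorem II of Conway and Yang \cite{CY19}. It provides a Borel set $\mathcal F$ and an algebra isomorphism $\rho$ that fixes $z$ and is a weak$^*$ homeomorphism. The domain of $\rho$ is $R^t(K,\mu)\cap L^\infty(\mu)$. Its range is the weak$^*$ closure in $L^\infty(K\setminus\mathcal F)$ of the bounded functions that are analytic off compact subsets of $\mathcal F$.

\begin{corollary}\label{commutant}
Under these assumptions, there is $\varphi\in R^t(K,\mu)\cap L^\infty(\mu)$ such that the functions $p+q\varphi$ are weak$^*$ dense in $R^t(K,\mu)\cap L^\infty(\mu)$.
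\end{corollary}

\begin{proof}
Let $B$ be an open disk containing $K$, and let $F=\mathcal F\cap B$. Choose $\psi\in C_c^\infty(B)$ that equals $1$ near a closed disk containing $K$. If $f$ is bounded and analytic off a compact subset of $\mathcal F$, then $T_\psi f\in\mathcal H(F)$, and $f-T_\psi f$ is a uniform limit of polynomials on $K$. By Theorem \ref{weak} and \eqref{shift}, we may take $\varphi=\rho^{-1}(\CT(\eta))$.
\end{proof}

For $t=2$, Yoshino's theorem (see \cite{C91}) identifies this algebra with the commutant of $S_\mu$. Thus the commutant of a pure rationally cyclic subnormal operator is generated, as a weak$^*$ closed algebra, by the operator itself and one further operator.

\end{document}
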